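# A Short Proof of the Asymptotic Minimaxity and Asymptotic Bayes Optimality of Horseshoe-type Priors Under Sparsity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ghosh and Chakrabarti (2015) obtained two exact optimality properties of horseshoe-type priors in the sparse normal means model. The posterior mean is asymptotically minimax, and the induced multiple testing rule asymptotically attains the risk of the Bayes oracle. We give one short proof of both, for their whole class of priors. A scaling estimate and one application of Jensen's inequality show that the posterior shrinkage weight passes from nearly 0 to nearly 1 inside an explicit interval of length one. Both optimal constants then follow from normal tail probabilities. Stein's identity turns the same estimates into their posterior variance and contraction theorems. The resulting risk bound is also sharper than the original at the zero means.

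**Keywords:** Minimaxity, posterior concentration, ABOS, horseshoe, global-local priors, Jensen's inequality.

## 1. Introduction

In many high-dimensional problems only a small fraction of the unknown effects differ from zero. A two-groups prior expresses this by mixing a point mass at zero with a continuous distribution. A one-group prior uses instead a single continuous distribution, concentrated near zero and with heavy tails. The best known example is the horseshoe of Carvalho et al. (2010). Such priors are convenient for computation, and one would like to know whether the convenience costs any accuracy.

For the horseshoe, Datta and Ghosh (2013) showed that the cost in multiple testing is at most a constant factor, and van der Pas et al. (2014) showed the same for estimation. Ghosh et al. (2016) extended the testing result to a broad class of priors. Ghosh and Chakrabarti (2015), cited below as GC, then showed that for horseshoe-type priors the factor is asymptotically 1 in both problems.

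Later work has mostly enlarged the scope of these results. General conditions for the minimax rate were given by van der Pas et al. (2016), and Salomond (2017) used them to bound the testing risk. Neither paper recovers the optimal constant. Song (2020) studied sharp constants for posterior contraction, and Qin and Ghosh (2024) extended exact minimaxity to further priors. Paul and Chakrabarti (2022) and Paul et al. (2025) treated adaptive procedures and minimax testing. Han (2026) found much finer expansions of the shrinkage threshold and the risk, assuming a three times differentiable mixing density with a prescribed tail expansion.

Our aim is a simpler proof of the theorems of GC under their own assumptions. Their argument imports a moment inequality and a posterior concentration inequality from Ghosh et al. (2016). It splits the posterior of the shrinkage coefficient at an auxiliary level and bounds the two parts separately. The optimal constants emerge after several auxiliary parameters are sent to their limits, and the posterior variance needs three more lemmas.

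We avoid the concentration inequality, the splitting and the auxiliary parameters. If $f$ is proportional to the marginal density of an observation and $\kappa$ is its shrinkage coefficient, Jensen's inequality gives

$$\tfrac12\,(x^2-z^2)\,E(\kappa\mid x)\le \log\frac{f(z)}{f(x)}. \tag{1.1}$$

Because of the logarithm, it is enough to know $f$ up to a power of $x$. Two short lemmas, both proved from the definition of the prior, then yield all our theorems. From the literature on sparsity we quote only the values of the two benchmarks, the minimax risk and the oracle risk.

Several ingredients have earlier sources. Inequality (1.1) is a variant of the argument in Lemma A.1 of Jiang and Zhang (2009). They apply Jensen's inequality to a function that cancels the whole Gaussian likelihood, whereas ours moves it from $x$ to $z$. Bounding the risk through bounded shrinkage follows Johnstone and Silverman (2004), and Song (2020) describes the analogy with hard thresholding. The separate treatment of zero and non-zero means is as in van der Pas et al. (2014) and GC. Our bound for small observations refines the moment inequality of Ghosh et al. (2016). A cutoff slightly above the usual one was used for the horseshoe by van der Pas et al. (2017).

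Section 2 describes the model and the priors. Section 3 states the estimation results and Section 4 the testing results. Section 5 is a brief discussion, and the Appendix contains the proofs. Theorem numbers attributed to GC refer to their October 2015 preprint.

### Notation

The standard normal density and distribution function are $\phi$ and $\Phi$, and $Z\sim N(0,1)$. We write $u\lesssim v$ if $u\le Av$ for a constant $A$, $u\asymp v$ if $u\lesssim v\lesssim u$, and $u\sim v$ if $u/v\to1$. For functions of $x$ and the global parameter $\tau$, such bounds hold for all sufficiently small $\tau$, uniformly over the stated range of $x$. The constants and the meaning of "sufficiently small" depend only on the density (2.2). For sequences, the bounds hold for all large $n$.

## 2. The Sparse Normal Means Model and a Class of Heavy-Tailed One-Group Priors

We observe independent $X_i\sim N(\theta_i,1)$, $i=1,\dots,n$. The true mean vector $\theta_0$ lies in the set $l_0[q_n]$ of vectors with at most $q_n$ non-zero coordinates. If $q_n\to\infty$ and $q_n=o(n)$, then by Donoho et al. (1992) the minimax risk satisfies

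$$R_n^*:=\inf_{\hat\theta}\sup_{\theta_0\in l_0[q_n]}E_{\theta_0}\|\hat\theta-\theta_0\|^2\sim 2q_n\log(n/q_n). \tag{2.1}$$

Under the prior, the pairs $(\theta_i,\lambda_i^2)$ are independent, $\theta_i\mid\lambda_i^2\sim N(0,\tau^2\lambda_i^2)$, and $\lambda_i^2$ has probability density

$$\pi(t)=Kt^{-a-1}L(t),\qquad t>0. \tag{2.2}$$

Throughout, $0<a<1$ and $L$ is a positive measurable function satisfying the following.

**Assumption 2.1.** There are constants $M,c_0,t_0>0$ such that $L(t)\le M$ for all $t>0$ and $L(t)\ge c_0$ for all $t\ge t_0$.

GC also take $L$ to be slowly varying, which we shall not need. They call the priors with $a=1/2$ *horseshoe-type*. Examples are the horseshoe, Strawderman–Berger and standard double Pareto priors.

Consider one coordinate and put $\kappa=1/(1+\tau^2\lambda^2)$. Then $X\mid\kappa\sim N(0,1/\kappa)$ and $\theta\mid x,\kappa\sim N((1-\kappa)x,1-\kappa)$. With $E_\pi$ denoting prior expectation, set

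$$f(x)=E_\pi\big[\kappa^{1/2}e^{-\kappa x^2/2}\big],\qquad g(x)=E_\pi\big[(1-\kappa)\kappa^{1/2}e^{-\kappa x^2/2}\big].$$

The posterior of $\kappa$ has density $\kappa^{1/2}e^{-\kappa x^2/2}/f(x)$ with respect to its prior. The shrinkage weight and the posterior mean are therefore

$$w_\tau(x)=E(1-\kappa\mid x)=\frac{g(x)}{f(x)},\qquad T_\tau(x)=E(\theta\mid x)=x\,w_\tau(x).$$

Since $\kappa$ is bounded, we may differentiate under the expectations, which gives

$$w_\tau'(x)=x\operatorname{Var}(\kappa\mid x). \tag{2.3}$$

Thus $w_\tau$ is even, takes values in $[0,1]$, and increases with $|x|$. The Bayes estimate $T_\tau(X)$ of the mean vector is obtained by applying $T_\tau$ to each coordinate.

Our bounds are expressed through the two quantities

$$\varepsilon=\tau^{2a},\qquad z=z_\tau=\sqrt{2\log(1/\varepsilon)+\log\log(1/\varepsilon)}.$$

For small $\tau$ the cutoff $z_\tau$ is decreasing in $\tau$, and as $\tau\to0$,

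$$z^2\sim4a\log(1/\tau),\qquad z\,\phi(z)\asymp\varepsilon. \tag{2.4}$$

## 3. Asymptotic Minimaxity and Rates of Posterior Contraction

In the asymptotic statements of this section, $q_n\to\infty$, $q_n=o(n)$, and $\tau$ is tuned in one of the ways considered by GC:

$$\tau\asymp(q_n/n)^\alpha\ \text{ for a fixed }\alpha\ge1,\qquad\text{or}\qquad \tau\asymp(q_n/n)\sqrt{\log(n/q_n)}. \tag{3.1}$$

In the second case we put $\alpha=1$. The first theorem is the main result.

**Theorem 3.1.** *Let $1/2\le a<1$. There is a constant $A$, depending only on $\pi$, such that for all sufficiently small $\tau$ and all integers $1\le q_n\le n$,*

$$\sup_{\theta_0\in l_0[q_n]}E_{\theta_0}\|T_\tau(X)-\theta_0\|^2\le q_n(z_\tau+2)^2+A(n-q_n)\tau^{2a}. \tag{3.2}$$

*Under (3.1),*

$$\frac1{R_n^*}\sup_{\theta_0\in l_0[q_n]}E_{\theta_0}\|T_\tau(X)-\theta_0\|^2\longrightarrow2a\alpha. \tag{3.3}$$

*In particular, every horseshoe-type prior gives an asymptotically minimax Bayes estimate when $\tau\asymp q_n/n$ or $\tau\asymp(q_n/n)\sqrt{\log(n/q_n)}$.*

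*Proof.* Deferred to the Appendix.

By (2.4), the bound (3.2) implies Theorem 3.1 of GC, which bounds the same risk by a multiple of

$$q_n\log(1/\tau^{2a})+(n-q_n)\tau^{2a}\sqrt{\log(1/\tau^{2a})}.$$

The limit (3.3) contains the rate and exact minimaxity statements that they draw from it.

**Remark 3.1.** Removing the square root matters when $a=1/2$ and $\tau=(q_n/n)\sqrt{\log(n/q_n)}$. The second term in the bound of GC is then of the same order as $R_n^*$, so that bound alone does not give the exact constant asserted for this tuning. The second term of (3.2) is $o(R_n^*)$. For smooth priors with a tail expansion, this case also follows from Theorem 1 of Han (2026).

We turn to the spread of the posterior. Write $V(\theta_0)=E_{\theta_0}\sum_{i=1}^n\operatorname{Var}(\theta_i\mid X_i)$.

**Theorem 3.2.** *Let $1/2\le a<1$. There is a constant $A$, depending only on $\pi$, such that for all sufficiently small $\tau$ and all $\theta_0\in l_0[q_n]$,*

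$$V(\theta_0)\le q_n(z_\tau+2)+A(n-q_n)\tau^{2a}z_\tau .$$

*If $a=1/2$, then also $V(\theta_0)\ge A^{-1}(n-q_n)\tau z_\tau$.*

*Proof.* Deferred to the Appendix.

This contains Theorems 3.2 and 3.4 of GC. The first term of the upper bound has order $q_nz_\tau$ in place of their $q_nz_\tau^2$. The lower bound does not need their assumption that $L$ is monotone.

**Theorem 3.3.** *Let $1/2\le a<1$, let (3.1) hold, and let $M_n\to\infty$. Then the posterior distribution $\Pi(\cdot\mid X)$ satisfies*

$$\sup_{\theta_0\in l_0[q_n]}E_{\theta_0}\Pi\big(\|\theta-\theta_0\|^2>M_nq_n\log(n/q_n)\mid X\big)\to0.$$

*The same holds with $\|\theta-T_\tau(X)\|$ in place of $\|\theta-\theta_0\|$.*

*Proof.* The expected posterior mean of $\|\theta-T_\tau(X)\|^2$ is $V(\theta_0)$. That of $\|\theta-\theta_0\|^2$ is $V(\theta_0)+E_{\theta_0}\|T_\tau(X)-\theta_0\|^2$. By Theorems 3.1 and 3.2, both are $O(q_n\log(n/q_n))$ uniformly in $\theta_0$. Now apply Markov's inequality. ∎

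## 4. Asymptotic Bayes Optimality of the Induced Multiple Testing Rules

Suppose now that the means are drawn independently from $(1-p)\delta_0+pN(0,\psi^2)$. We test $H_{0i}:\theta_i=0$ for $i=1,\dots,n$. The Bayes risk of a procedure is its expected number of wrong decisions. Like GC, we use the asymptotic scheme of Bogdan et al. (2011).

**Assumption 4.1.** As $n\to\infty$, we have $p\to0$, $\psi^2\to\infty$ and $\psi^{-2}\log\{\psi^2(1-p)^2/p^2\}\to C\in(0,\infty)$.

Since $\psi^{-2}\log\psi^2\to0$, it follows that

$$2\log(1/p)\sim C\psi^2. \tag{4.1}$$

The smallest Bayes risk among all procedures is that of the Bayes oracle, which knows $p$ and $\psi$. Bogdan et al. (2011) showed that under Assumption 4.1 it satisfies

$$R_{\mathrm{opt}}\sim np\,\{2\Phi(\sqrt C)-1\}. \tag{4.2}$$

A procedure with Bayes risk $R\sim R_{\mathrm{opt}}$ is called *asymptotically Bayes optimal under sparsity* (ABOS). The one-group rule, which goes back to Carvalho et al. (2010), is

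$$\text{reject }H_{0i}\quad\text{if and only if}\quad w_\tau(X_i)>1/2. \tag{4.3}$$

### 4.1 Bounds on the Two Error Probabilities

Let $t_1$ and $t_2$ be the type I and type II error probabilities of any one test in (4.3).

**Theorem 4.1.** *For $0<a<1$ and all sufficiently small $\tau$,*

$$P(|Z|>z_\tau+1)\le t_1\le P(|Z|>z_\tau)\lesssim\tau^{2a}/z_\tau^2,$$

$$2\Phi\Big(\frac{z_\tau}{\sqrt{1+\psi^2}}\Big)-1\le t_2\le2\Phi\Big(\frac{z_\tau+1}{\sqrt{1+\psi^2}}\Big)-1 .$$

*Proof.* Deferred to the Appendix.

These bounds replace Theorems 4.1 and 4.2 of GC. They contain no free parameters, so they determine the limiting risk directly.

### 4.2 Exact Bayes Risk of the Tuned and Empirical Bayes Rules

The next two results are Theorems 4.5 and 4.6 of GC.

**Theorem 4.2.** *Let $1/2\le a<1$, let Assumption 4.1 hold, and let $\tau\asymp p^\alpha$ for a fixed $\alpha\ge1$. The Bayes risk $R$ of (4.3) satisfies*

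$$\frac R{R_{\mathrm{opt}}}\longrightarrow\frac{2\Phi(\sqrt{2a\alpha C})-1}{2\Phi(\sqrt C)-1}.$$

*In particular, the rule is ABOS for every horseshoe-type prior when $\tau\asymp p$.*

*Proof.* Deferred to the Appendix.

When $p$ is unknown, one may use the estimate of van der Pas et al. (2014). For fixed $c_1\ge2$ and $c_2\ge1$, it is

$$\hat\tau=\max\Big\{\frac1n,\frac N{c_2n}\Big\},\qquad N=\#\big\{j:|X_j|>\sqrt{c_1\log n}\big\}.$$

**Theorem 4.3.** *Let $a=1/2$ and let Assumption 4.1 hold with $p\asymp n^{-\beta}$ for some $0<\beta<1$. Then the rule (4.3) with $\hat\tau$ in place of $\tau$ is ABOS.*

*Proof.* Deferred to the Appendix.

## 5. Discussion

The two optimality properties have a common cause. The weight $w_\tau(x)$ is close to 0 for $|x|\le z_\tau$ and close to 1 for $|x|\ge z_\tau+1$. If $\tau$ is of the order of the $\alpha$-th power of the proportion of signals, then $z_\tau^2$ is asymptotically $2a\alpha$ times the square of the optimal threshold. This is why the same number $2a\alpha$ appears in Theorems 3.1 and 4.2.

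The form of the prior enters only through Lemma A.1 below, since (1.1) and (2.3) hold for every normal scale mixture. We have not treated estimation with a data-driven $\tau$, which is announced in a remark of GC and appears in their published version, or the case of a hyperprior on $\tau$.

## Appendix

We write $w=w_\tau$ and $T=T_\tau$.

**Lemma A.1.** *For all real $x$,*

$$g(x)\asymp\varepsilon\,(1+x^2)^{-a-1/2},\qquad \phi(x)\lesssim f(x)\lesssim\phi(x)+\varepsilon .$$

*Proof.* Take $\tau^2\le\min(1,1/t_0)$ and put $s=1+x^2$. The variable $v=\tau^2\lambda^2$ has density $K\varepsilon v^{-a-1}L(v/\tau^2)$, so

$$g(x)=K\varepsilon\int_0^\infty v^{-a}(1+v)^{-3/2}\,e^{-x^2/(2(1+v))}\,L(v/\tau^2)\,dv .$$

Since $e^{-u/2}\lesssim(1+u)^{-3/2}$ for $u\ge0$, the integrand is $\lesssim v^{-a}(s+v)^{-3/2}$. For $v\ge s$ it is $\gtrsim v^{-a-3/2}$, because then $1+v\le2v$, the exponential is at least $e^{-1/2}$, and $L(v/\tau^2)\ge c_0$. Integrate these two bounds over $(0,\infty)$ and $(s,\infty)$ respectively. By the substitution $v=su$, each integral is a finite positive constant times $s^{-a-1/2}$.

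Next, $1/(1+\lambda^2)\le\kappa\le1$ gives $f(x)\ge e^{-x^2/2}E_\pi(1+\lambda^2)^{-1/2}$. By convexity, $e^{-\kappa x^2/2}\le\kappa e^{-x^2/2}+1-\kappa$. Hence

$$f(x)\le e^{-x^2/2}+E_\pi(1-\kappa)\le e^{-x^2/2}+KM\varepsilon\int_0^\infty\frac{v^{-a}}{1+v}\,dv .$$

The last integral is finite because $0<a<1$. ∎

**Lemma A.2.** *For all sufficiently small $\tau$,*

$$w(x)\lesssim z^{-2a}\ \text{ if }|x|\le z,\qquad |x-T(x)|\le9\log z\ \text{ if }|x|\ge z+1. \tag{A.1}$$

*Consequently,*

$$|x-T(x)|\le z+1\quad\text{for all }x, \tag{A.2}$$

$$\{x:|x|\ge z+1\}\subseteq\{x:w(x)>1/2\}\subseteq\{x:|x|>z\}. \tag{A.3}$$

*Proof.* By symmetry, assume $x\ge0$. If $x\le z$, then monotonicity, Lemma A.1 and (2.4) give

$$w(x)\le\frac{g(z)}{f(z)}\lesssim\frac{\varepsilon z^{-2a-1}}{\phi(z)}\asymp z^{-2a}.$$

Now let $x\ge z+1$. By Lemma A.1 and (2.4), $f(z)\lesssim\varepsilon$ and $f(x)\ge g(x)\gtrsim\varepsilon x^{-3}$. So $f(z)/f(x)\le x^4$ once $z$ is large. Jensen's inequality under the posterior of $\kappa$ gives

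$$\exp\Big\{\frac{x^2-z^2}2\,E(\kappa\mid x)\Big\}\le E\big(e^{\kappa(x^2-z^2)/2}\mid x\big)=\frac{f(z)}{f(x)}\le x^4 .$$

Take logarithms, and use $\log x\le\log z+(x-z)/z$ and $x-z\ge1$. For large $z$ this yields

$$0\le x-T(x)=xE(\kappa\mid x)\le\frac{8\log x}{x-z}\le8\log z+\frac8z\le9\log z .$$

This proves (A.1). For small $\tau$, its first bound is below $1/2$ and its second is below $z/2$. Since $|x-T(x)|=|x|(1-w(x))\le|x|$, both (A.2) and (A.3) follow. ∎

**Proof of Theorem 3.1.** Let $E_\mu$ denote expectation for a single observation $X\sim N(\mu,1)$.

*Non-zero means.* For every real $\mu$, (A.2) and Minkowski's inequality give

$$E_\mu(T(X)-\mu)^2\le(z+2)^2. \tag{A.4}$$

*Zero means.* We have

$$x^2w(x)\phi(x)\lesssim x^2g(x)\lesssim\varepsilon,\qquad \int_{|x|>z}x^2\phi(x)\,dx\le4z\phi(z)\lesssim\varepsilon . \tag{A.5}$$

The first bound is Lemma A.1 with $a\ge1/2$. The second follows from integration by parts, Mills' inequality $1-\Phi(z)\le\phi(z)/z$, and (2.4). Also $w\lesssim1/z$ on $[-z,z]$ by (A.1). Therefore

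$$E_0T(X)^2=\int x^2w(x)^2\phi(x)\,dx\lesssim\int_{-z}^z\frac\varepsilon z\,dx+\varepsilon\lesssim\varepsilon . \tag{A.6}$$

Choose a set of exactly $q_n$ indices containing the support of $\theta_0$. Summing (A.4) over this set and (A.6) over its complement proves (3.2).

*The constant.* Under (3.1), $z^2\sim4a\alpha\log(n/q_n)$ and $n\varepsilon\le n\tau\lesssim q_n\sqrt{\log(n/q_n)}$. So the right side of (3.2) is $(1+o(1))q_nz^2$. For a matching lower bound, let $q_n$ coordinates of $\theta_0$ equal $z-\sqrt z$. For each of them, $|X_i|\le z$ with probability tending to one, and on that event $|T(X_i)|\lesssim1$ by (A.1). Each therefore contributes at least $(1-o(1))z^2$ to the risk. Finally, $q_nz^2\sim2a\alpha R_n^*$ by (2.1), which proves (3.3). ∎

**Proof of Theorem 3.2.** Conditioning on $\kappa$ and using (2.3), we recover Tweedie's variance formula (see Efron, 2011):

$$\operatorname{Var}(\theta\mid x)=w(x)+x^2\operatorname{Var}(\kappa\mid x)=T'(x).$$

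Since $|T(x)|\le|x|$ and $0\le T'(x)\le1+x^2$, Gaussian integration by parts (Stein, 1981) applies and gives

$$E_\mu\operatorname{Var}(\theta\mid X)=E_\mu[(X-\mu)T(X)].$$

*Non-zero means.* For every $\mu$, the right side equals $1+E_\mu[(X-\mu)(T(X)-X)]$. By (A.2) this is at most $z+2$.

*Zero means.* For $\mu=0$, the right side equals $\int x^2w(x)\phi(x)\,dx$, which is $\lesssim\varepsilon z$ by (A.5). Summing as before gives the upper bound.

Now let $a=1/2$ and $1\le x\le\sqrt{2\log(1/\varepsilon)}$. Then $\varepsilon\le e^{-x^2/2}$, so Lemma A.1 gives $f(x)\lesssim\phi(x)$ and

$$x^2w(x)\phi(x)\gtrsim x^2g(x)\gtrsim\varepsilon .$$

Thus each zero coordinate contributes $\gtrsim\varepsilon z=\tau z$, and there are at least $n-q_n$ of them. ∎

**Proof of Theorem 4.1.** Take probabilities in (A.3) under $N(0,1)$ and under $N(0,1+\psi^2)$. By Mills' inequality and (2.4), $P(|Z|>z)\le2\phi(z)/z\lesssim\varepsilon/z^2$. ∎

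**Proof of Theorem 4.2.** Since $2a\alpha\ge1$, we have $\varepsilon\lesssim p$. By (2.4) and (4.1), $z^2\sim2a\alpha C\psi^2$. Theorem 4.1 therefore gives $t_1=o(p)$ and $t_2\to2\Phi(\sqrt{2a\alpha C})-1$. Substitute these into $R=n\{(1-p)t_1+pt_2\}$ and divide by (4.2). ∎

**Proof of Theorem 4.3.** As in Ghosh et al. (2016) and Salomond (2017), we first localize $\hat\tau$. The count $N$ is binomial with $n$ trials and success probability

$$r=(1-p)\,P\big(|Z|>\sqrt{c_1\log n}\big)+p\,P\Big(|Z|>\sqrt{\frac{c_1\log n}{1+\psi^2}}\Big).$$

The first probability is at most $n^{-c_1/2}=o(p)$. The second has a positive limit, because $\psi^{-2}\log n\to C/(2\beta)$ by (4.1). Hence $r\asymp p$ and $nr\asymp n^{1-\beta}$. By Chernoff's bound, the event $G=\{nr/2\le N\le2nr\}$ satisfies

$$P(G^c)\le2e^{-nr/8}=o(p).$$

For large $n$, on $G$ we have $\tau_-\le\hat\tau\le\tau_+$, where $\tau_-=r/(2c_2)$ and $\tau_+=2r/c_2$. The inclusions (A.3) hold simultaneously for all small $\tau$, so they hold at $\hat\tau$. Thus, on $G$, rejection of $H_{0i}$ implies $|X_i|>z_{\tau_+}$, and acceptance implies $|X_i|<z_{\tau_-}+1$. The Bayes risk $\hat R$ of the rule therefore satisfies

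$$\frac{\hat R}n\le P(G^c)+P(|Z|>z_{\tau_+})+p\Big\{2\Phi\Big(\frac{z_{\tau_-}+1}{\sqrt{1+\psi^2}}\Big)-1\Big\}.$$

Since $\tau_\pm\asymp p$ and $a=1/2$, the preceding proof shows that the right side is $p\{2\Phi(\sqrt C)-1+o(1)\}$. Together with (4.2) and $\hat R\ge R_{\mathrm{opt}}$, this gives $\hat R\sim R_{\mathrm{opt}}$. ∎
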